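# A short proof of the characterization of q-Meixner processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc and Wesołowski proved that a non-degenerate process with Brownian covariance, linear two-sided regressions, quadratic two-sided conditional variances and non-random forward conditional variances is a $q$-Meixner Markov process, and conversely. We give a short proof of the whole theorem, including the finiteness of moments and the existence of the process. It is organized around one identity: given the past and the future, the expected product of two adjacent increments is a multiple of the second orthogonal polynomial of the transition law. Beyond basic probability, we use only the classical theorems of Favard, Carleman and M. Riesz.

## 1. The theorem

Let $(X_t)_{t\ge0}$ be a real square-integrable process. Write
$$\mathcal F_s=\sigma(X_r:r\le s),\qquad \mathcal F_{s,u}=\sigma(X_r:r\le s\text{ or }r\ge u),\qquad E_s=E[\,\cdot\mid\mathcal F_s].$$
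We consider the normalization
$$EX_t=0,\qquad E[X_sX_t]=\min(s,t)\qquad(s,t\ge0),\tag{Cov}$$
and the following conditions, required for all $0\le s<t<u$:
$$E[X_t\mid\mathcal F_{s,u}]=aX_s+bX_u,\tag{LR}$$
$$E[X_t^2\mid\mathcal F_{s,u}]=AX_s^2+BX_sX_u+CX_u^2+D+\alpha X_s+\beta X_u,\tag{QV}$$
$$E_sX_t^2=X_s^2+t-s.\tag{CV}$$
The coefficients are unspecified deterministic functions of $(s,t,u)$.

Fix $-1<q\le1$, $\theta\in\mathbb R$ and $\tau\ge0$. Put $[n]=1+q+\dots+q^{n-1}$, with $[0]=0$ and $q^0=1$. For $x\in\mathbb R$ and $0\le s\le t$, define monic polynomials $Q_n=Q_n(y\,|\,x,s,t)$ in the variable $y$ by $Q_0=1$ and
$$yQ_n=Q_{n+1}+\gamma_nQ_n+[n]\lambda_{n-1}Q_{n-1},\qquad \gamma_n=xq^n+\theta[n],\quad \lambda_n=t-sq^n+\tau[n].\tag{1}$$
Terms with a negative index are always omitted. In particular,
$$Q_1=y-x,\qquad Q_2=(y-x)^2-\bigl(\theta+(q-1)x\bigr)(y-x)-(t-s).\tag{2}$$

We use three classical facts. Suppose that $p_0=1$ and $yp_n=p_{n+1}+\gamma_np_n+\omega_np_{n-1}$, where $\gamma_n$ is real, $\omega_n>0$ for $n\ge1$, and $\sum_{n\ge1}\omega_n^{-1/2}=\infty$. Then:

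- The $p_n$ are orthogonal for a probability measure $\mu$, and $\int p_n^2\,d\mu=\omega_1\cdots\omega_n$ (Favard [11, §I.4]).
- The measure $\mu$ is determined by its moments (Carleman [12, p. 59]).
- Consequently, polynomials are dense in $L^2(\mu)$ (M. Riesz [10, §2.3]).

For $s<t$ these facts apply to (1), because $0<[n]\lambda_{n-1}=O(n^2)$. Call the resulting measure $\mu_{x,s,t}$. By (2), it has mean $x$ and variance $t-s$. By (1), its moments are polynomials in $x$. The method of moments then shows that $x\mapsto\mu_{x,s,t}$ is weakly continuous, so it is a Borel kernel.

**Theorem** (Bryc and Wesołowski [1, Theorem 3.5]).

**(a)** *Suppose that $(X_t)$ satisfies* (Cov), (LR), (QV) *and* (CV), *that $D(s,t,u)\ne0$ for all $0\le s<t<u$, and that $1,X_t,X_t^2$ are linearly independent for every $t>0$. Then there are $-1<q\le1$, $\theta\in\mathbb R$ and $\tau\ge0$ such that $(X_t)$ is a Markov process with $X_0=0$ and transition probabilities $\mu_{x,s,t}$.*

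**(b)** *For all such $q,\theta,\tau$, the kernels $\mu_{x,s,t}$ satisfy the Chapman–Kolmogorov equations. The associated Markov process with $X_0=0$ satisfies all the hypotheses of* (a).

Separability, which is assumed in [1], will not be needed.

Throughout, for $0\le s<t<u$, we write
$$U=X_t-X_s,\qquad V=X_u-X_t,\qquad W=U+V.$$
Note that
$$UV=-X_t^2+X_t(X_s+X_u)-X_sX_u.\tag{3}$$
So, given (LR), condition (QV) says exactly that $E[UV\mid\mathcal F_{s,u}]$ is a polynomial of degree at most two in $(X_s,X_u)$, with constant term $-D$. Both parts of the proof pass through the identity
$$E[UV\mid\mathcal F_{s,u}]=c_*\,Q_2(X_u\,|\,X_s,s,u),\qquad c_*=\frac{(t-s)(u-t)}{(u-s)(u+\tau-qs)}.\tag{4}$$

## 2. Earlier proofs and what is new

The case $q=1$ is due to Wesołowski [2]. The proof of the general theorem in [1] has four components:

1. It finds the six coefficients of (QV) from functional equations and moment computations.
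2. It imports the finiteness and uniqueness of moments from [2, Theorem 2].
3. It constructs the process from two connection formulas, proved with an infinite-product generating function.
4. It verifies (LR) and (QV) against products of two martingale polynomials, in three and five cases respectively.

Later work treats these components in greater generality. Bryc, Matysiak and Wesołowski [3] find the coefficients assuming that $1,X_s,X_t,X_s^2,X_sX_t,X_t^2$ are linearly independent. They derive a $q$-commutation equation, prove uniqueness through martingale polynomials, and simplify component 4 by an operator method. Integrability is proved by tail estimates in [3] and [4]. The general constructions in [5] and [6] again use connection coefficients. For $|q|<1$ and a restricted time interval, [6] also gives a construction from the Askey–Wilson integral. Szabłowski [9] gives criteria for the regression conditions in terms of martingale polynomials. The simplest complete proof I know of is that of [1], with parts replaced by those of [3].

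The theorem is not new. The contribution is a simpler argument for each of the four components.

| Task | Earlier method | Method here |
|---|---|---|
| Parameters | Equations for six coefficient functions | Expanding $(U+V)^2$ and $(U+V)^3$ |
| Finiteness and uniqueness of moments | [2, Theorem 2], or tail estimates and martingale polynomials | One pointwise inequality, then an induction on (4) |
| Existence | Connection coefficients or the Askey–Wilson integral | One operator is shown not to depend on the starting point |
| Verifying (LR) and (QV) | Eight cases, or operator identities involving the six coefficients | Two orthogonal expansions, each with one nonzero term |

All $q\in(-1,1]$ are treated at once. No generating function, $q$-binomial identity or multivariate moment problem appears.

Several ideas are borrowed, although everything used from them is proved below.

- The operator $L$ of Section 3 appears in [7, Lemma 2.2]. Its commutation relation is of the type introduced in [3] and used in [8] to determine generators. Here it is used to construct the process.
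- The identities in our Lemma also follow from [1, Lemma 3.1]. The observation that $Q_n(y\,|\,y,t,t)=0$ for $n\ge1$ is used in [5] and [7].
- From [1] we take the proof that $X$ is a martingale, the deduction of Chapman–Kolmogorov from a projection identity, and the idea of reading parameters from third and fourth moments.
- Determining conditional moments recursively is the strategy of [2] and [3].

## 3. Proof of (b)

**Lemma.** *For $x,y\in\mathbb R$, $0\le s\le t<u$ and $n\ge0$,*
$$\int Q_n(z\,|\,x,s,u)\,\mu_{y,t,u}(dz)=Q_n(y\,|\,x,s,t),\tag{5}$$
$$\int (z-y)\,Q_n(z\,|\,x,s,u)\,\mu_{y,t,u}(dz)=(u-t)[n]\,Q_{n-1}(y\,|\,x,s,t).\tag{6}$$

*Proof.* Fix $t<u$ and write $Q_n=Q_n(\cdot\,|\,x,s,t)$. On polynomials in one variable, let $Y$ be multiplication by the variable. Define linear maps $L$ and $T$ by
$$LQ_n=[n]Q_{n-1},\qquad T\,Q_n(\cdot\,|\,x,s,u)=Q_n.$$
We claim that $L$ and $T$ do not depend on $(x,s)$. By (1),
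$$(LY-qYL)Q_n=\bigl([n+1]-q[n]\bigr)Q_n+(\gamma_n-q\gamma_{n-1})LQ_n+(\lambda_{n-1}-q\lambda_{n-2})L^2Q_n.$$
The three coefficients equal $1$, $\theta$ and $\tau+(1-q)t$. Also, replacing $t$ by $u$ in (1) only adds $u-t$ to each $\lambda_n$. Hence
$$LY=qYL+I+\theta L+\bigl(\tau+(1-q)t\bigr)L^2,\qquad TY=YT+(u-t)LT.\tag{7}$$
Neither relation involves $(x,s)$. Since $L1=0$ and $L$ lowers degrees, the first determines $L$ successively on all monomials. Since $T1=1$, the second then determines $T$. This proves the claim.

To compute $Tf$ at a point $y$, we may therefore choose $(x,s)=(y,t)$. For this choice $\gamma_0=y$ and $\lambda_0=0$, so (1) gives $Q_n(y\,|\,y,t,t)=0$ for all $n\ge1$. Thus
$$(Tf)(y)=\int f\,d\mu_{y,t,u}$$
holds for $f=Q_n(\cdot\,|\,y,t,u)$, both sides being $\delta_{n0}$. By linearity it holds for every polynomial $f$. Now (5) is the definition of $T$, and (6) is the second relation in (7). ∎

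**Existence.** Fix $0\le s<t<u$ and put
$$\langle\phi\rangle_x=\iint\phi(y,z)\,\mu_{y,t,u}(dz)\,\mu_{x,s,t}(dy).$$
This joint law has all moments, because the moments of $\mu_{y,t,u}$ are polynomials in $y$. Abbreviate $R_n=Q_n(z\,|\,x,s,u)$.

By (5), $\langle R_n\rangle_x=\delta_{n0}$. So the law of $z$ has the same moments as $\mu_{x,s,u}$, and therefore equals it. This is the Chapman–Kolmogorov equation. Let $(X_t)$ be the corresponding Markov process with $X_0=0$. It satisfies (Cov) and (CV), since $\mu_{x,s,t}$ has mean $x$ and variance $t-s$.

**Regressions.** Multiply (5) and (6) by $y-x=Q_1(y\,|\,x,s,t)$ and integrate against $\mu_{x,s,t}(dy)$. Orthogonality gives
$$\langle(y-x)R_n\rangle_x=(t-s)\,\delta_{n1},\qquad \langle(y-x)(z-y)R_n\rangle_x=(1+q)(t-s)(u-t)\,\delta_{n2}.$$
We also have $\langle R_1^2\rangle_x=u-s$ and $\langle R_2^2\rangle_x=(1+q)(u-s)(u+\tau-qs)$. Therefore
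$$\langle(y-x)h(z)\rangle_x=\frac{t-s}{u-s}\langle R_1h(z)\rangle_x,\qquad \langle(y-x)(z-y)h(z)\rangle_x=c_*\langle R_2h(z)\rangle_x\tag{8}$$
for each $h=R_n$. By density, (8) holds for all $h\in L^2(\mu_{x,s,u})$.

Let $\xi$ and $\eta$ be indicators of events in $\mathcal F_s$ and $\sigma(X_r:r\ge u)$ respectively. By the Markov property, $E_u\eta=h(X_u)$ with $h$ bounded. Take $x=X_s$ in (8), multiply by $\xi$ and take expectations. This shows that
$$U-\frac{t-s}{u-s}W\qquad\text{and}\qquad UV-c_*Q_2(X_u\,|\,X_s,s,u)$$
are orthogonal to $\xi\eta$. The events $\{\xi\eta=1\}$ form a $\pi$-system generating $\mathcal F_{s,u}$, so (LR) and (4) follow.

By (3), condition (QV) holds with $D=(u-s)c_*>0$. Finally, $1,X_t,X_t^2$ are linearly independent for $t>0$, because $Q_0,Q_1,Q_2$ are orthogonal and nonzero in $L^2(\mu_{0,0,t})$. ∎

## 4. Proof of (a)

### Step 1. Restating the hypotheses

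By (Cov), $X_0=0$, and $U-\frac{t-s}{u-s}W$ is orthogonal to $X_s$ and $X_u$. Its conditional expectation given $\mathcal F_{s,u}$ is then also orthogonal to $X_s$ and $X_u$. By (LR), that conditional expectation lies in their span, so it vanishes. Thus
$$\frac{E[U\mid\mathcal F_{s,u}]}{t-s}=\frac{W}{u-s}=\frac{E[V\mid\mathcal F_{s,u}]}{u-t}.\tag{9}$$
In particular $\|E_sU\|_2\le(t-s)/\sqrt{u-s}$. Letting $u\to\infty$ and then using (CV), we get
$$E_s(X_t-X_s)=0,\qquad E_s(X_t-X_s)^2=t-s\qquad(0\le s<t).\tag{10}$$

By (3), we can write
$$E[UV\mid\mathcal F_{s,u}]=cW^2+\ell(X_s)W+g(X_s),$$
where $c$ is a number, $\ell$ is affine, and $g$ is a polynomial of degree at most two with $g(0)=-D$. Applying $E_s$ and using (10) gives $g(X_s)=-c(u-s)$. Hence $g(0)=-c(u-s)$: for $s>0$ by linear independence, and for $s=0$ because $X_0=0$. So $c=D/(u-s)\ne0$, and
$$E[UV\mid\mathcal F_{s,u}]=cM,\qquad M=W^2-\Theta W-(u-s).\tag{11}$$
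Here $\Theta=-\ell(X_s)/c$ is affine in $X_s$. For now, $c$ and the coefficients of $\Theta$ may depend on $s,t,u$.

### Step 2. All moments are finite

Suppose that $E|X_r|^p<\infty$ for all $r$, as is the case for $p=2$. Take $s=0<t<u$, so that $U=X_t$, $W=X_u$, and $\Theta$ is a constant. Put
$$\varepsilon=\min(1,|c|/4),\qquad G=\min(|W|^{p-1},N),\qquad N>0.$$
If $|U|\le\varepsilon|W|$, then $|V|\le2|W|$. Otherwise $G\le\varepsilon^{1-p}|U|^{p-1}$. In both cases,
$$|UV|\,G\le2\varepsilon W^2G+\varepsilon^{1-p}|U|^p|V|.$$
By (10), $E_t|V|\le\sqrt{u-t}$. Since $G$ is bounded and $\mathcal F_{0,u}$-measurable, (11) gives
$$\begin{aligned}E[W^2G]&=c^{-1}E[UVG]+E[(\Theta W+u)G]\\&\le\tfrac12E[W^2G]+|c|^{-1}\varepsilon^{1-p}\sqrt{u-t}\;E|U|^p+|\Theta|\,E|W|^p+u\,E|W|^{p-1}.\end{aligned}$$
The left side is finite, and the last three terms are finite and independent of $N$. Subtract $\frac12E[W^2G]$ and let $N\to\infty$ to obtain $E|X_u|^{p+1}<\infty$. As $u$ is arbitrary, all moments are finite by induction.

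### Step 3. The parameters

Multiplying (9) by $W^m$ and applying $E_s$ gives
$$\frac{E_s[UW^m]}{t-s}=\frac{E_s[W^{m+1}]}{u-s}=\frac{E_s[VW^m]}{u-t}.\tag{12}$$
We use this with $m=2$ and $m=3$, expanding $W=U+V$. Conditioning first on $\mathcal F_t$ and using (10), we have
$$E_s[U^jV]=0\quad(j\ge0),\qquad E_s[UV^2]=0,\qquad E_s[U^2V^2]=(t-s)(u-t).\tag{13}$$

**Third moments.** By (11) and (13), $cE_s[MW]=E_s[UVW]=0$. This means that $\Theta=E_s[W^3]/(u-s)$. So (12) with $m=2$ reads
$$\frac{E_s[U^3]}{t-s}=\Theta=\frac{E_s[V^3]}{u-t}.$$
Thus $\Theta$ depends on neither $t$ nor $u$, and we denote it by $\Theta_s$. The second equality says that $\Theta_s=E_s\Theta_t$.

Write $\Theta_t=\theta_t+\kappa_tX_t$ for $t>0$. Then $\Theta_s=\theta_t+\kappa_tX_s$ for all $0\le s<t$. Since $X_s$ is not constant for $s>0$, the coefficients do not depend on $t$. We may therefore define real numbers $\theta$ and $q$ by
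$$\Theta_s=\theta+(q-1)X_s\qquad(s\ge0).\tag{14}$$

**Fourth moments.** By (14),
$$E[UV^3]=(u-t)E[U\Theta_t]=(q-1)(t-s)(u-t).\tag{15}$$
Take expectations in (12) with $m=3$. By (13) and (15), the result is
$$\frac{E[U^4]}{t-s}+(q+2)(u-t)=\frac{E[W^4]}{u-s}=\frac{E[V^4]}{u-t}+3q(t-s).$$
In other words, the function
$$k(s,u)=\frac{E(X_u-X_s)^4}{u-s}-(q+2)u+3qs$$
satisfies $k(s,t)=k(s,u)=k(t,u)$ whenever $0\le s<t<u$. Hence $k(s,u)=k(0,u)=k(0,1)$ is a constant, which we write as $\theta^2+\rho$.

Since $E_sM=E_s[MW]=0$, we have $E[M^2]=E[MW^2]$. We compute this quantity in two ways. First, using $E[\Theta_s^2]=\theta^2+(q-1)^2s$,
$$E[M^2]=E[W^4]-(u-s)E[\Theta_s^2]-(u-s)^2=(u-s)\bigl(\rho+(1+q)(u-qs)\bigr).\tag{16}$$
Second, by (11), (13) and (15),
$$cE[M^2]=E[UVW^2]=(1+q)(t-s)(u-t).\tag{17}$$

For $s=0$, linear independence gives $E[M^2]>0$. Then (17) shows that $q\ne-1$, and (16) shows that $\rho+(1+q)u>0$ for all $u>0$. Hence $q>-1$ and $\tau:=\rho/(1+q)\ge0$.

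For general $s$, (16) now gives $u+\tau-qs\ge0$. Taking $u=s+1$ and letting $s\to\infty$ yields $q\le1$.

Finally, (16) and (17) give $c=c_*$, while (2) and (14) give $M=Q_2(X_u\,|\,X_s,s,u)$. So (4) holds, with parameters in the required range.

### Step 4. The conditional laws

Let $\mu_{x,s,u}$ be the kernels with these parameters. We claim that
$$E_sf(X_s,X_u)=\int f(X_s,z)\,\mu_{X_s,s,u}(dz)\tag{18}$$
for all $0\le s<u$ and all polynomials $f(x,z)$. We use induction on the degree of $f$ in $z$. For degree at most one, the claim follows from (10).

Assume the claim for degrees at most $n$, where $n\ge1$. Choose $t\in(s,u)$ and put
$$r(y)=\int(z-y)z^{n-1}\,\mu_{y,t,u}(dz).$$
By (6), $r$ is a polynomial of degree at most $n-2$, and it is zero if $n=1$. With $x=X_s$, we have
$$\begin{aligned}
c_*E_s\bigl[Q_2(X_u\,|\,X_s,s,u)X_u^{n-1}\bigr]
&=E_s\bigl[U\,E_t[VX_u^{n-1}]\bigr]&&\text{by (4)}\\
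&=E_s[U\,r(X_t)]&&\text{by (18) for }(t,u)\\
&=\int(y-x)\,r(y)\,\mu_{x,s,t}(dy)&&\text{by (18) for }(s,t)\\
&=c_*\int Q_2(z\,|\,x,s,u)\,z^{n-1}\,\mu_{x,s,u}(dz)&&\text{by (8).}
\end{aligned}$$
Both uses of (18) involve degree at most $n$. Now $c_*\ne0$, and $Q_2(z\,|\,x,s,u)z^{n-1}-z^{n+1}$ has degree at most $n$ in $z$. So (18) holds for $f=z^{n+1}$. Polynomials in $X_s$ factor out of $E_s$, so the induction is complete.

Consequently, a regular conditional distribution of $X_u$ given $\mathcal F_s$ almost surely has the same moments as $\mu_{X_s,s,u}$. That measure is determined by its moments, so
$$P(X_u\in\cdot\mid\mathcal F_s)=\mu_{X_s,s,u}\quad\text{almost surely}.$$
Thus $(X_t)$ is Markov with the stated transition probabilities. ∎

**Remark.** The explicit conditional variance of [1, Proposition 2.5] follows at once. Put $\Delta=W/(u-s)$. By (9), $\operatorname{Var}(X_t\mid\mathcal F_{s,u})=(t-s)(u-t)\Delta^2-E[UV\mid\mathcal F_{s,u}]$. Substituting (4) gives
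$$\operatorname{Var}(X_t\mid\mathcal F_{s,u})=\frac{(t-s)(u-t)}{u+\tau-qs}\Bigl(1+\theta\Delta+\tau\Delta^2-(1-q)\Delta\,(X_s-s\Delta)\Bigr).$$
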